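# Invariant topological complexity beyond free actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubawski and Marzantowicz proved that the invariant topological complexity of a free action of a compact Lie group equals the topological complexity of the orbit space. We extend this to an exact orbit-space formula for classes of actions with arbitrarily many orbit types. We also prove their conjecture on the Whitehead description of the invariant, for all compact groups. Finally, we compute the invariant for every linear action of a finite group on a sphere with a fixed point. This includes the two cases left open by Błaszczyk and Kaluba.

## 1. Introduction

All invariants are reduced, so they are one less than in [LM] and [BK]. Let $G$ be a compact Hausdorff group, $X$ a metrizable $G$-space, and $\pi\colon X\to Q=X/G$ the orbit map. Put $I=[0,1]$ and fix $r\ge2$. The *saturated diagonal* is
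$$\daleth_r(X)=\{(x_1,\dots,x_r)\in X^r:\ \pi x_1=\dots=\pi x_r\}.$$
A $G^r$-invariant open subset of $X^r$ is *compressible* if its inclusion is $G^r$-homotopic to a map into $\daleth_r(X)$. The *invariant topological complexity* $\mathrm{TC}^G_r(X)$ is the least $m$ such that $m+1$ compressible sets cover $X^r$ [LM, BS]. For trivial $G$ this is the usual $\mathrm{TC}_r(X)$. We omit $r$ when $r=2$.

### Previously known results

**The orbit space.** Let $G$ be a compact Lie group. The main theorem of [LM], Theorem 3.10, states that $\mathrm{TC}^G(X)=\mathrm{TC}(X/G)$ for free actions. The published version allows one orbit type. For free actions, Bayeh and Sarkar [BS] proved the version for all $r$, and Arora and Daundkar [AD] proved a parametrized version.

Ángel, Colman, Grant and Oprea [ACGO] proved Morita invariance. In particular, $\mathrm{TC}_r^G(X)=\mathrm{TC}_r^{G/K}(X/K)$ when a closed normal subgroup $K$ acts freely. Morita equivalence preserves isotropy groups, so it does not turn an action with varying isotropy into a non-equivariant problem.

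**The Whitehead description.** For finite $G$ and a compact $G$-ANR $X$, the inclusion $\daleth(X)\subset X^2$ is an equivariant cofibration [LM, Theorem 3.15]. See [BS] for all $r$ and for a restricted class of abelian actions. Open Problem 3.17 of [LM] asks whether this holds for compact Lie groups and compact $G$-CW complexes, and the resulting Whitehead description is conjectured there. Grant's survey [Gr] records no solution.

**Spheres.** Błaszczyk and Kaluba [BK, Theorems 3.2 and 3.6] proved that $\mathrm{TC}^G(S^n)\in\{1,2\}$ for linear actions of finite groups with fixed set $S^k$, $k\geq1$. For $G=\mathbb Z/p$ they found the value except when $k$ is odd and $n-k\in\{1,2\}$. They also showed that the argument for reflections in [LM, Example 4.2] is invalid.

### New results

For $q=\pi(x)$, let $Q[q]\subset Q$ be the image of the path component of $x$ in the fixed set $X^{G_x}$. This does not depend on the choice of $x$. These sets encode the order on orbit classes used in [BS].

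Call an open set $U\subset Q^r$ *admissible* if there are maps $h_1,\dots,h_r\colon U\times I\to Q$ with $h_j(\mathbf q,0)=q_j$, with $h_1(\mathbf q,1)=\dots=h_r(\mathbf q,1)$, and with
$$h_j(\mathbf q,t)\in Q[q_j]\quad\text{for all }j,\mathbf q,t. \tag{1}$$
Let $\mathrm{TC}^{\rm str}_r(Q)$ be the least $m$ such that $m+1$ admissible sets cover $Q^r$. No equivariance is involved. Dropping (1) gives the definition of $\mathrm{TC}_r(Q)$.

Call a smooth $G$-manifold $X$ without boundary *locally standard* if it has invariant submanifolds $X_1,\dots,X_n$, closed as subsets, such that every point $x$ is the centre of a smooth tube
$$G\times_L\Big(\mathbb R^d\times\prod_{i\in J}V_i\Big),\qquad L=G_x,\quad J\subset\{1,\dots,n\}, \tag{2}$$
with the following properties:

- The $V_i$ are nonzero orthogonal representations of $L$.
- $L$ acts trivially on $\mathbb R^d$ and transitively on the product of unit spheres $\prod_{i\in J}S(V_i)$.
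- $X_i$ meets the tube in $\{v_i=0\}$ if $i\in J$, and misses it otherwise.

This includes the usual locally standard torus and 2-torus actions on closed manifolds. For $n=1$ it gives Jänich's *special* $G$-manifolds [Jä], whose orbit spaces are manifolds with boundary $X_1/G$.

**Theorem A.** *Let $G$ be a compact Lie group and $X$ a metrizable $G$-space. Then $\mathrm{TC}_r(Q)\le \mathrm{TC}^{\rm str}_r(Q)\le \mathrm{TC}^G_r(X)$. Moreover,*
$$\mathrm{TC}^G_r(X)=\mathrm{TC}^{\rm str}_r(Q)$$
*in each of the following cases.*

*(a) There is one orbit type. Here (1) holds automatically.*

*(b) All isotropy groups are normal, and the Borel map $EG\times_GX\to Q$ has a section.*

*(c) $X$ is locally standard. Here $Q$ is a manifold with corners, and (1) says that $h_j(\mathbf q,t)$ lies in every facet $Q_i=X_i/G$ containing $q_j$.*

Case (a) recovers the known theorem. Case (b) contains all free actions and all abelian actions whose orbit map has a section. In case (c), the invariant depends only on $Q$ and its facets, and not on the group. The same method extends the quotient theorem of [ACGO] to certain non-free normal subgroups (Proposition 2.3).

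**Corollary A′.** *If $X$ is a special $G$-manifold, $Q$ is contractible and $\partial Q\neq\emptyset$, then $\mathrm{TC}^G(X)=\mathrm{TC}(\partial Q)$.*

A *$G$-ANR* is a metrizable $G$-space $X$ such that every $G$-map to $X$ from a closed invariant subset of a metrizable $G$-space extends equivariantly over a neighbourhood. For compact Lie $G$, examples are compact $G$-CW complexes and closed smooth $G$-manifolds [Mu].

**Theorem B.** *Let $G$ be any compact Hausdorff group and $X$ any $G$-ANR, not necessarily compact. Then $\daleth_r(X)$ is a $G^r$-ANR, and $\daleth_r(X)\subset X^r$ is a closed $G^r$-cofibration.*

*Furthermore, $\mathrm{TC}^G_r(X)\le m$ if and only if the diagonal $X^r\to(X^r)^{m+1}$ is $G^r$-homotopic to a map into the set of tuples with at least one entry in $\daleth_r(X)$.*

This answers Open Problem 3.17 of [LM] and proves the conjecture made there.

**Theorem C.** *Let $G\subset O(V)$ be a nontrivial finite group with $V^G=0$. Let $k\ge1$ and $X=S(\mathbb R^{k+1}\oplus V)$, with $G$ acting trivially on $\mathbb R^{k+1}$. Then $\mathrm{TC}^G(X)=1$ if $k$ is odd and either*

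- *$\dim V=1$, or*
- *$\dim V=2$ and $G\subset SO(V)$.*

*In all other cases $\mathrm{TC}^G(X)=2$.*

The kernel of an action does not affect $\mathrm{TC}^G$. For $k=0$ the invariant is infinite, because $\mathrm{TC}(X^G)\le\mathrm{TC}^G(X)$ [LM]. So Theorem C completes the computation for linear spheres of finite groups with a fixed point.

## 2. The orbit-space formula

In this section $G$ is a compact Lie group.

### The inequalities

The first inequality is immediate. For the second, let $H=(H_1,\dots,H_r)$ compress an invariant open subset of $X^r$. The copy of $G_{x_j}$ in the $j$-th factor of $G^r$ fixes $\mathbf x$. Hence $H_j(\mathbf x,\cdot)$ is a path in $X^{G_{x_j}}$ starting at $x_j$. The maps $\pi H_j$ are $G^r$-invariant, so they descend to maps $h_j$ satisfying (1). Thus the image in $Q^r$ of a compressible set is admissible.

### Lifting admissible homotopies

The proof in [LM] uses Palais's covering homotopy theorem, which needs homotopies that preserve orbit type. Ours do not. We instead lift them to an auxiliary bundle and then descend to $X$.

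A *resolution* of $X$ consists of a $G$-map $\beta\colon E\to X$, an open cover $\{O_a\}$ of $Q$, and $G$-homeomorphisms over $O_a$
$$\phi_a\colon G/H_a\times O_a\to p^{-1}(O_a),\qquad p=\pi\beta .$$
A path in $E$ is *horizontal* if it is a finite concatenation of paths of the form $t\mapsto\phi_a(gH_a,c(t))$. The resolution is *tame* if the following holds:

> If $\gamma$ is horizontal, $x=\beta\gamma(0)$, and $p\gamma$ lies in $Q[\pi x]$, then $\beta\gamma$ lies in $X^{G_x}$.

**Lemma 2.1.** *Let $Z$ be metrizable and $h\colon Z\times I\to Q$ continuous. Put $E_Z=\{(e,z):p(e)=h(z,0)\}$. There is a $G$-map $\Lambda\colon E_Z\times I\to E$ such that each $\Lambda(e,z,\cdot)$ is a horizontal lift of $h(z,\cdot)$ starting at $e$.*

*Proof.* We use the classical partition-of-unity construction of Hurewicz and Dold. Each point of $Z$ has a neighbourhood $W$ and a subdivision of $I$ such that $h$ maps each $W\times[t_{i-1},t_i]$ into some $O_a$. Gluing these charts at the times $t_i$ trivializes $h^*E$ equivariantly over $W\times I$, with horizontal $I$-lines. We obtain continuous equivariant transport maps
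$$T^W_{s,t}(z)\colon p^{-1}h(z,s)\to p^{-1}h(z,t),\qquad T^W_{s,s}(z)=\mathrm{id}.$$

Choose a locally finite partition of unity $\{\lambda_W\}$ with supports in these sets, and order its index set. Put $\sigma_W=\sum_{W'<W}\lambda_{W'}$. Lift $h(z,\cdot)$ by using $T^W$ on the interval $[\sigma_W(z),\sigma_W(z)+\lambda_W(z)]$. The lift is horizontal and equivariant. Locally in $z$, its value at time $t$ is a fixed finite composite of the maps $T^W_{\min(t,\sigma_W),\,\min(t,\sigma_W+\lambda_W)}(z)$. It is therefore continuous. ∎

**Proposition 2.2.** *If $X$ has a tame resolution, then $\mathrm{TC}^G_r(X)=\mathrm{TC}^{\rm str}_r(Q)$.*

*Proof.* Let $U$ be admissible, with maps $h_j$. Put
$$E_j=\{(e,\mathbf q)\in E\times U:pe=q_j\},\qquad Y_j=\{(x,\mathbf q)\in X\times U:\pi x=q_j\}.$$
Apply Lemma 2.1 to $h_j$ to get $\Lambda_j\colon E_j\times I\to E$.

The map $E_j\times I\to Y_j\times I$ induced by $\beta$ is surjective. It is closed, because its domain is proper over $U\times I$ and its target is Hausdorff. So it is a quotient map.

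Suppose that $\beta e=\beta e'=x$. The fibres of $p$ are orbits, so $e'=ge$ with $g\in G_x$. By (1) and tameness,
$$\beta\Lambda_j(e',\mathbf q,t)=g\,\beta\Lambda_j(e,\mathbf q,t)=\beta\Lambda_j(e,\mathbf q,t).$$
Hence $\beta\Lambda_j$ descends to a $G$-map $\ell_j\colon Y_j\times I\to X$, with $\ell_j(x,\mathbf q,0)=x$ and $\pi\ell_j(x,\mathbf q,t)=h_j(\mathbf q,t)$.

On the preimage of $U$ in $X^r$, define
$$H_j(\mathbf x,t)=\ell_j\big(x_j,(\pi x_1,\dots,\pi x_r),t\big).$$
Then $(H_1,\dots,H_r)$ is a $G^r$-homotopy from the inclusion to a map into $\daleth_r(X)$. So admissible covers pull back to compressible covers. ∎

### Proof of Theorem A

It remains to construct tame resolutions.

**(a)** Take $E=X$, with the charts given by the slice theorem. Isotropy is constant along horizontal paths, so the resolution is tame. Every path in $Q$ lifts horizontally. Hence $Q[q]$ is the path component of $q$, and (1) is automatic.

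**(b)** Pull back the principal bundle $EG\times X\to EG\times_GX$ along a section. This gives a principal $G$-bundle $E\to Q$ with a $G$-map $E\to X$ over $Q$. If $\pi y\in Q[\pi x]$, then a conjugate of $G_x$ fixes $y$. Since $G_x$ is normal, $G_x$ fixes $y$. So the resolution is tame.

**(c)** Following the idea of [Jä], we blow up the submanifolds $X_i$. The spherical blow-up $\widehat X_i\to X$ replaces $X_i$ by its normal sphere bundle. It is natural for diffeomorphisms and for restriction to open sets. For $A\subset\{1,\dots,n\}$, let $E_A$ be the fibre product over $X$ of the $\widehat X_i$ with $i\notin A$. Over a tube (2), $E_A$ is obtained by replacing $V_i$ with $S(V_i)\times[0,\infty)$ for each $i\in J\setminus A$.

Take $E=E_\emptyset$. Over the tube it is
$$\Big(G\times_L\prod_{i\in J}S(V_i)\Big)\times\big(\mathbb R^d\times[0,\infty)^J\big).$$
By transitivity, the first factor is a single orbit and the second is the orbit space of the tube. These charts make $E$ a resolution.

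Fix $x\in X$. Put $L=G_x$, $A=\{i:x\in X_i\}$ and $Q_A=\bigcap_{i\in A}Q_i$, with $Q_\emptyset=Q$.

We first show that $Q[\pi x]\subset Q_A$. For $i\in A$, the group $L$ is transitive on the normal sphere of $X_i$ at $x$, so it fixes no nonzero normal vector. The components through $x$ of $X_i^L$ and $X^L$ are therefore manifolds of the same dimension. The first is closed in the second, so they coincide. This gives the inclusion.

Now let $\gamma$ be a horizontal path over $Q_A$ with $\beta\gamma(0)=x$, and let $\gamma_A$ be its image in $E_A$. In a chart, $\gamma_A$ has the form
$$\big[g,\ u(t),\ (0)_{i\in A},\ (v_i,s_i(t))_{i\in J\setminus A}\big],$$
with $g$ and the unit vectors $v_i$ constant. So the isotropy group of $\gamma_A(t)$ is constant on each segment, and hence on the whole path. The map $E_A\to X$ has a single point over $x$, so this isotropy group is $L$. Therefore $\beta\gamma$ lies in $X^L$.

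This proves tameness. Since paths lift horizontally, it also shows that $Q[\pi x]$ is the path component of $\pi x$ in $Q_A$. That is the stated description of (1). ∎

### Proof of Corollary A′

Put $F=\partial Q$. Condition (1) says that $h_j$ stays in $F$ whenever $q_j\in F$. Restriction to $F^2$ gives $\mathrm{TC}(F)\le\mathrm{TC}^{\rm str}(Q)$.

Conversely, let $U\subset F^2$ be open, with homotopies $h_1,h_2\colon U\times I\to F$ from the two projections to a common map. It suffices to show that the open set $U'=U\cup(Q^2\setminus F^2)$ is admissible.

The sets $C_j=\{\mathbf q\in U':q_j\in F\}$ are closed in $U'$ and meet in $U$. Since $F$ is an ANR, Borsuk's homotopy extension theorem extends $h_j$ to a map $C_j\times I\to F$ starting at the $j$-th projection. The two end maps agree on $U$. Since $Q$ is an absolute retract, they extend to a single map $\mu\colon U'\to Q$. For the same reason, each $h_j$ extends to a homotopy $U'\times I\to Q$ from the $j$-th projection to $\mu$. ∎

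### Normal subgroups

**Proposition 2.3.** *Let $K$ be a closed normal subgroup of $G$ such that each isotropy group $K_x$ is normal in $K$. Suppose there are a metrizable $G$-space $E$ on which $K$ acts freely and a $G$-map $\beta\colon E\to X$ inducing a homeomorphism $E/K\to X/K$. Then $\mathrm{TC}^G_r(X)$ equals the variant of $\mathrm{TC}^{G/K}_r(X/K)$ in which each coordinate of a compression must stay among the orbits fixed by its initial $K$-isotropy group.*

When $K$ acts freely on $X$, this is the quotient theorem of [ACGO].

*Proof.* Compressions in $X^r$ descend to compressions of this kind. For the converse we use [ACGO, §5]: the quotient map of a metrizable space with a compact Lie group action by a freely acting closed normal subgroup is an equivariant fibration. So a compression in $(X/K)^r$ lifts to a $G^r$-homotopy in $E^r$ starting at the inclusion. Compose this lift with $\beta^r$. Two points of $E^r$ over $\mathbf x$ differ by an element of $\prod_jK_{x_j}$, which fixes the resulting path in $X^r$. The homotopy therefore descends to a compression in $X^r$, as in Proposition 2.2. ∎

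## 3. Proof of Theorem B

Put $\Gamma=G^r$ and $D=\daleth_r(X)$. The set $D$ is closed because $Q$ is Hausdorff. We construct an equivariant retraction of a neighbourhood of $D$ onto $D$.

**Step 1: representations.** We use Jaworowski's theorem [Ja] in this form: a closed invariant subset of a finite-dimensional representation of a compact Lie group is an equivariant neighbourhood retract if all its fixed sets are Euclidean neighbourhood retracts.

Let $V$ be a finite-dimensional real representation of $G$. The action factors through a compact Lie group. Invariant polynomials separate orbits, so $\daleth_r(V)$ and all its fixed sets are real algebraic sets. They are triangulable, hence Euclidean neighbourhood retracts. Thus an invariant neighbourhood in $V^r$ retracts equivariantly onto $\daleth_r(V)$.

The set $\daleth_r(V)$ is closed under scalar multiplication. Multiply the retraction by an invariant function that equals $1$ on $\daleth_r(V)$ and is supported in the neighbourhood. This gives a $\Gamma$-retraction $V^r\to\daleth_r(V)$. By Tietze's theorem and averaging, every $\Gamma$-map from a closed invariant subset of $V^r$ to $\daleth_r(V)$ therefore extends equivariantly over $V^r$.

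**Step 2: compatible retractions.** Give $X$ a bounded invariant metric $d$. The Kuratowski map $x\mapsto d(x,\cdot)$ embeds $X$ isometrically in the space of bounded continuous functions on $X$. Let $W$ be the closed linear span of the image. The group $G$ acts on $W$ by linear isometries, extending its action on $X$. This action is continuous because it is continuous on the spanning set.

By the Peter–Weyl theorem, the sum $W_0$ of the finite-dimensional invariant subspaces is dense in $W$. Write $W_0$ as an algebraic direct sum of irreducible representations. For a finite set $S$ of summands, let $V_S$ be their sum.

By induction on $|S|$, choose $\Gamma$-retractions $\rho_S\colon V_S^r\to\daleth_r(V_S)$ that extend $\rho_T$ for all $T\subsetneq S$. This is possible by Step 1, because the earlier $\rho_T$ and the identity of $\daleth_r(V_S)$ agree on overlaps. We obtain an equivariant function
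$$\rho\colon W_0^r\to\daleth_r(W_0)$$
that fixes $\daleth_r(W_0)$ and is continuous on each $V_S^r$.

**Step 3: approximation.** The sets $\{(x,t):\|x-w\|<t\}$, for $w\in W_0$, cover $X\times(0,1]$. Take a subordinate locally finite partition of unity $\{\lambda_w\}$ and put
$$P(x,t)=\int_G\sum_w\lambda_w(gx,t)\,g^{-1}w\;dg .$$
Then $P$ is continuous and equivariant, and $\|P(x,t)-x\|\le t$. Each compact set $Gx\times\{t\}$ has an invariant neighbourhood meeting only finitely many supports. So $P$ locally takes values in a single $V_S$.

Apply $P$ coordinatewise to $z\in X^r$, and use the maximum norm on $W^r$. Then $\rho P$ is continuous on $X^r\times(0,1]$. For $z\in D$, equivariance gives $P(z,t)\in\daleth_r(W_0)$, so $\rho P(z,t)=P(z,t)$.

**Step 4: choosing the scale.** Define
$$m(z,t)=\operatorname{dist}(z,D)+\max_{t\le s\le1}\|\rho P(z,s)-P(z,s)\|.$$
This function is continuous, invariant, nonincreasing in $t$, and zero for $z\in D$. Let $U=\{z:m(z,1)<1\}$.

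For $z\in U\setminus D$, the function $t-m(z,t)$ is strictly increasing, negative near $0$ and positive at $1$. Let $\tau(z)$ be its zero, and put $\tau=0$ on $D$. For $0<t<1$, the conditions $\tau(z)<t$ and $\tau(z)>t$ are equivalent to $m(z,t)<t$ and $m(z,t)>t$, respectively. Hence $\tau$ is continuous.

Put $R(z)=\rho P(z,\tau(z))$ on $U\setminus D$, and $R(z)=z$ on $D$. Then $\|R(z)-z\|\le2\tau(z)$. So $R\colon U\to\daleth_r(W)$ is a continuous $\Gamma$-map.

**Step 5: returning to $X$.** The set $X\times\{0\}$ is closed in the metrizable $G$-space $(X\times\{0\})\cup(W\times(0,1])$. So there is a $G$-retraction $\kappa$ from an invariant neighbourhood onto $X$. The points $(R_j(z),\tau(z))$, for $j=1,\dots,r$, lie in one $G$-orbit of this space. Therefore
$$z\longmapsto\big(\kappa(R_j(z),\tau(z))\big)_{j=1}^r$$
is a $\Gamma$-retraction of a neighbourhood of $D$ onto $D$.

**Step 6: conclusions.** Each factor of $X^r$ is a $\Gamma$-ANR. Indeed, an extension problem can be solved after dividing its domain by the other $r-1$ factors of $\Gamma$. Hence $X^r$ is a $\Gamma$-ANR, and so is its neighbourhood retract $D$.

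The retraction and the inclusion agree on $D$. By the extension property of $X^r$, they are $\Gamma$-homotopic rel $D$ on a smaller invariant open neighbourhood $N$. This homotopy and the invariant function $\operatorname{dist}(\cdot,D)$ give the usual neighbourhood-deformation criterion for a closed $\Gamma$-cofibration.

The last assertion follows as in [LM, Theorem 2.7]. Given a compressible cover $U_0,\dots,U_m$, choose a closed invariant cover $C_i\subset U_i$. Multiply the time parameter of the $i$-th compression by an invariant function equal to $1$ on $C_i$ and supported in $U_i$. This gives $m+1$ deformations of $X^r$, which together form the required homotopy. Conversely, if such a homotopy ends at $(f_0,\dots,f_m)$, the sets $f_i^{-1}(N)$ form a compressible cover. ∎

## 4. Proof of Theorem C

Recall that $\mathrm{TC}(S^k)$ is $1$ for odd $k$ and $2$ for even $k\geq2$ [Fa]. We have $\mathrm{TC}(S^k)\le\mathrm{TC}^G(X)\le2$ by [BK, Proposition 2.5 and Theorem 3.2]. So we may assume that **$k$ is odd**. We must decide when $\mathrm{TC}^G(X)\le1$.

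### The two cases with value 1

If $\dim V=1$, then $X$ is special with orbit space $D^{k+1}$. Corollary A′ gives $\mathrm{TC}^G(X)=\mathrm{TC}(S^k)=1$.

Now let $G$ be the group of $m$-th roots of unity acting on $V=\mathbb C$, with $m\ge2$. Give $\mathbb R^{k+1}$ a complex structure. Write $x=(u,z)$ and $y=(u',w)$, so that $\daleth(X)=\{u'=u,\ w^m=z^m\}$. Put
$$C=\{u'=-u,\ w^m=-z^m\}.$$
The $G^2$-isotopy that sends $y$ to $(e^{i\pi t}u',e^{i\pi t/m}w)$ and fixes $x$ carries $C$ onto $\daleth(X)$. By Theorem B, $\daleth(X)$ has a compressible neighbourhood, so $C$ has one too. It remains to compress $X^2\setminus C$.

Let $\lambda$ be the distance from $(w\bar z)^m$ to the ray $(-\infty,0]$. Where $\lambda>0$, put
$$\theta=\tfrac1m\arg\big((w\bar z)^m\big)\in(-\tfrac\pi m,\tfrac\pi m),\qquad a=\lambda\frac z{|z|},\qquad b=\lambda e^{-i\theta}\frac w{|w|}.$$
Where $\lambda=0$, put $a=b=0$. The functions $a,b$ are continuous and satisfy $a^m=b^m$. The functions $\lambda,\theta$ are $G^2$-invariant.

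The vectors $x'=(u+u',a)$ and $y'=(u+u',b)$ therefore lie in one orbit, and $(x',y')$ depends $G^2$-equivariantly on $(x,y)$. If they vanish, then $u'=-u$, so $|z|=|w|$, and $\lambda=0$ gives $w^m=-z^m$. Thus they are nonzero off $C$.

Off $C$, the segment from $x$ to $x'$ avoids $0$:

- If $z\ne0$, this follows from $\operatorname{Re}(a\bar z)\ge0$.
- If $z=0$, it follows from $\langle x,x'\rangle=1+\langle u,u'\rangle\ge0$.

The same argument applies to the segment from $y$ to $y'$, since $|\theta|<\pi/2$. Normalizing the two segments compresses $X^2\setminus C$. Hence $\mathrm{TC}^G(X)=1$.

### An obstruction

Let $\Sigma\subset X$ be the set of points with nontrivial isotropy, and put $N=(X\setminus\Sigma)/G$. For a group cohomology class $a\in H^*(G;M)$, let $a_N\in H^*(N;M)$ be its pullback along the classifying map of the covering. Cup products take values in tensor products of coefficient modules.

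**Lemma 4.1.** *Suppose that $\mathrm{TC}^G(X)\le1$.*

*(i) If $a$ restricts to zero on some nontrivial isotropy group $K$, then $a_N=0$.*

*(ii) If $a$ and $a'$ have positive degrees, then $(a'a)_N=0$.*

*Proof.* We use a relative form of the Schwarz–Farber zero-divisor argument. In case (i) put $a'=1$, and in case (ii) put $K=1$. In both cases $K$ is an isotropy group and $a|_K=0$.

Let $Y=X^K$ and $Y'=\{y\in Y:G_y\ne K\}$. Then $Y$ is a sphere and $Y'$ is a finite union of proper subspheres. Choose $e\in H^{\dim Y}(Y,Y';\mathbb Z)$ with $\langle e,[Y]\rangle=1$. Put
$$B=X\times Y,\quad B_1=\Sigma\times Y,\quad B_2=X\times Y',\quad D=B\cap\daleth(X).$$
Let $G$ act on the first factor of $B$ only. Every $G^2$-homotopy preserves $B$, $B_1$ and $B_2$, because these sets are unions of fixed sets of subgroups of $G^2$.

Let $c\in H^*_G(X,\Sigma)$ be a Borel cohomology class with coefficients in any $G$-module. Define
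$$\alpha_1=(ca')\times1\in H_G^*(B,B_1),\qquad\alpha_2=a\times e\in H_G^*(B,B_2).$$

We claim that $\alpha_i$ restricts to zero on $(D,D\cap B_i)$. The map
$$G/K\times(Y,Y')\to(D,D\cap B_2),\qquad(gK,y)\mapsto(gy,y),$$
is a relative homeomorphism of compact triangulable $G$-pairs. So it induces an isomorphism in Borel cohomology. Since $a|_K=0$, the claim holds for $\alpha_2$. In case (i), $D\subset B_1$, so the claim for $\alpha_1$ is trivial. In case (ii), $D\cap B_1=D\cap B_2$ and $a'|_K=0$, so the same isomorphism proves it.

Let $U_1,U_2$ be a compressible cover of $X^2$. Take an equivariant triangulation of $X$ in which all fixed sets are subcomplexes. Make it so fine that every product of two simplices lies in $U_1$ or $U_2$. Let $A_i$ be the union of the closed product cells of $B$ contained in $U_i$. These are invariant subcomplexes covering $B$.

The $i$-th compression deforms $(A_i,A_i\cap B_i)$ within $(B,B_i)$ into $(D,D\cap B_i)$. By the claim, excision and exactness, $\alpha_i$ lifts to $H^*_G(B,A_i\cup B_i)$. The product of the lifts lies in $H_G^*(B,B)=0$. Hence
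$$(ca'a)\times e=0\quad\text{in }H^*_G\big((X,\Sigma)\times(Y,Y')\big).$$
Taking the slant product with $[Y]$ gives $ca'a=0$ in $H_G^*(X,\Sigma)=H_c^*(N)$, for every $c$.

Suppose that $\xi=(a'a)_N\in H^j(N;M')$ is nonzero. Put $M^\vee=\operatorname{Hom}(M',\mathbb Q/\mathbb Z)$. The manifold $N$ has the homotopy type of a finite complex, so
$$H_j(N;M^\vee)=\operatorname{Hom}(H^j(N;M'),\mathbb Q/\mathbb Z).$$
Choose a homology class that pairs nontrivially with $\xi$. Its Poincaré dual is a class $c\in H_c^*(N;M^\vee\otimes\det)$ with $c\xi\ne0$, where $\det$ is the orientation module of $G$. This is a contradiction. ∎

### Excluding all other actions

Assume that $\mathrm{TC}^G(X)\le1$. Let $W\subset G$ be the subgroup generated by the reflections in $G$. Removing subspheres of codimension at least two does not disconnect a chamber. So the components of $X\setminus\Sigma$ correspond to the chambers of $W$, and $W$ permutes them transitively.

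Let $G'$ be the stabilizer of one component. Then $G=WG'$, and $G'$ contains no reflection. The homomorphism $\pi_1N\to G'$ is onto, so $H^1(G';M)\to H^1(N;M)$ is injective for all $M$.

For a subgroup $K\subset G$, let $\omega_K\in H^1(G;M_K)$ be the class of the augmentation sequence
$$0\to M_K\to\mathbb Z[G/K]\to\mathbb Z\to0 .$$
It vanishes on a subgroup $H$ exactly when $\mathbb Z[G/K]$ has an $H$-invariant element of augmentation $1$. In particular, $\omega_K|_K=0$. Lemma 4.1(i) now gives:

> $(*)$ For every nontrivial isotropy group $K$, the sizes of the $G'$-orbits in $G/K$ have greatest common divisor $1$.

**Case 1: $G$ contains no reflection.** Then $G'=G$, and $(*)$ shows that every nontrivial isotropy group equals $G$. Hence $\Sigma=S^k$ and $X\setminus\Sigma\simeq S(V)$.

Suppose that $\dim V\ge3$. Then $X\setminus\Sigma$ is simply connected, so $H^2(G;M)\to H^2(N;M)$ is injective. By dimension shifting, $\omega_1^2$ generates
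$$H^2(G;M_1\otimes M_1)\cong\widehat H^0(G;\mathbb Z)=\mathbb Z/|G|\neq0.$$
This contradicts Lemma 4.1(ii). So $\dim V\le2$. Since $G$ is nontrivial and contains no reflection, $\dim V=2$ and $G\subset SO(V)$.

**Case 2: $G$ contains a reflection.** The subgroup $K$ that it generates is the isotropy group of a generic point of its mirror. Since $G'$ contains no reflection, it acts freely on $G/K$. By $(*)$, $G'=1$, so $G=W$. As $V^G=0$, a closed chamber in $V$ is a simplicial cone. It meets each orbit exactly once.

Suppose that $\dim V\ge2$. Take unit vectors $v_1,v_2$ on different edges of the chamber, and put $K_i=G_{v_i}$. Then $Gv_1\ne Gv_2$ and $V^{K_i}=\mathbb Rv_i$. Thus $Y_i=X^{K_i}$ is a sphere of even dimension $k+1$.

Compressions preserve $Y_i\times Y_j$. So this product is covered by two open sets that deform within it into $D_{ij}=\daleth(X)\cap(Y_i\times Y_j)$. There are two possibilities.

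- If $-v_1\notin Gv_1$, then $D_{11}$ is the diagonal of $Y_1$. This gives $\mathrm{TC}(S^{k+1})\le1$, which is false.
- If $-v_1\in Gv_1$, then $\pm v_2\notin Gv_1$, so $D_{12}$ is the diagonal copy of $S^k$. The top cohomology classes of $Y_1$ and $Y_2$ both vanish on it. Their product on $Y_1\times Y_2$ must then vanish, which is also false.

Hence $\dim V=1$. This completes the proof of Theorem C. ∎

## 5. Theorem A needs a hypothesis

Theorem A(c) applies to every smooth involution whose fixed set has codimension one. The formula already fails in codimension two.

Let $X'=S^3$ and $X=L(3,1)$ be the double covers of $S^3$ branched along the unknot and the trefoil, with $G=\mathbb Z/2$ acting by deck transformations. The two knot inclusions are homotopic cofibrations. So the pairs $(X'/G,X'^G)$ and $(X/G,X^G)$ are homotopy equivalent.

In both cases, (1) says that a path starting in the knot stays in it. Admissible covers therefore transfer along a homotopy equivalence of pairs. By Theorems A and C,
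$$\mathrm{TC}^{\rm str}(X/G)=\mathrm{TC}^{\rm str}(X'/G)\le\mathrm{TC}^G(X')=1.$$
On the other hand, $\mathrm{TC}^G(X)\ge\operatorname{cat}(X)$ whenever there is a fixed point [BK, Proposition 2.7], and $\operatorname{cat}L(3,1)=3$. Thus no homotopy invariant of the pair $(X/G,X^G)$ computes $\mathrm{TC}^G$ for all smooth involutions.
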